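# Stable matchings with choice functions: the oracle complexity of the rotation poset and of optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ firms and $n$ workers with substitutable, consistent and cardinal monotone choice functions. Faenza and Zhang computed an affine representation of the lattice of stable matchings with $O(n^6)$ oracle calls when one side is quota-filling. Karzanov later removed that assumption, with $O(n^8)$ calls. We show that the exact order is $\Theta(n^3)$. The upper bound needs no quota-filling, and the lower bound holds for randomized algorithms even when all agents are quota-filling. Optimization is strictly cheaper. For polynomially bounded integer weights, a maximum-weight stable matching can be found with $O(n^2\log^2 n)$ calls, which is optimal up to logarithmic factors. We also give an extended formulation of size $O(n^3)$ for the stable matching polytope, show that this polytope can have $\Omega(n^4)$ facets, and extend the optimization algorithm to trading networks.

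## 1. Introduction

### 1.1 The model

Let $E$ be a set of $m$ contracts, each joining a firm in $F$ to a worker in $W$. The market is *simple* if no two contracts join the same pair. Agent $v$ has a set $E_v$ of $d_v$ contracts, and $\Delta=\max_v d_v$. Agents with no contracts are ignored. We write $X_v=X\cap E_v$, $X+e=X\cup\{e\}$ and $[k]=\{1,\dots,k\}$, and $\chi^X$ is the characteristic vector of $X$.

Each agent has a choice function with $C_v(X)\subseteq X$. For all $X\subseteq Y\subseteq E_v$ we assume:

- **(S)** substitutability: $X\setminus C_v(X)\subseteq Y\setminus C_v(Y)$;
- **(M)** cardinal monotonicity: $|C_v(X)|\le |C_v(Y)|$;
- **(C)** consistency: if $C_v(Y)\subseteq X$, then $C_v(X)=C_v(Y)$.

Axiom (C) follows from (S) and (M). Axioms (S) and (C) give path independence: $C_v(X\cup Y)=C_v(C_v(X)\cup C_v(Y))$ for all $X,Y\subseteq E_v$. A choice function is *quota-filling* with quota $q$ if $|C_v(X)|=\min(q,|X|)$ for all $X$. A *call* is one evaluation of one $C_v$.

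Put $C_F(X)=\bigcup_{f\in F}C_f(X_f)$, and define $C_W$ likewise. A set $S\subseteq E$ is a *stable matching* if $C_F(S)=C_W(S)=S$ and no $e\notin S$ lies in both $C_F(S+e)$ and $C_W(S+e)$. Write $S\succeq S'$ if $C_F(S\cup S')=S$.

Alkan [1] proved that the stable matchings form a distributive lattice, and that each agent $v$ has the same number $q_v$ of contracts in all of them. Set
$$\kappa=m+\sum_v d_vq_v .$$
In a simple market whose stable matchings have size $s$,
$$\kappa\le m+(|F|+|W|)\,s=O\big(|F||W|(|F|+|W|)\big).$$

### 1.2 Previous results

If $S$ covers $S'$ in the lattice, the pair $(\rho^+,\rho^-)=(S'\setminus S,\,S\setminus S')$ is a *rotation*. Let $A$ be the matrix with columns $\chi^{\rho^+}-\chi^{\rho^-}$, and let $S_F$ be the firm-optimal stable matching.

For simple markets, Faenza and Zhang [4] proved that $A$ has full column rank. They also showed that the rotations form a poset whose down-sets $D$ correspond bijectively to the stable matchings, through $D\mapsto\chi^{S_F}+A\chi^D$. (They use the opposite order and up-sets.) This is the *affine representation*. Once it is known, one minimum cut gives a maximum-weight stable matching [12].

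The best bounds I know of for either task are listed below, for simple markets with $|F|=|W|=n$.

| Source | Extra assumption | Calls for the representation | Calls for optimization |
|---|---|---|---|
| Faenza–Zhang [4] | one side is quota-filling | $O(n^6)$ | $O(n^6)$ |
| Karzanov [9] | one side has linear orders | $O(n^4)$ | $O(n^4)$ |
| Karzanov [10] | none | $O(n^8)$ | $O(n^8)$ |
| **This paper** | none | $\Theta(n^3)$ | $O(n^2\log (nU)\log n)$ |

Here $U$ bounds the absolute values of the integer weights. For real weights our bound is $O(n^3)$. The paper [10] also treats integer capacities. For unit capacities its bound is $O(m^2r^2)$, where $r=O(m)$ is the number of rotations.

Faenza and Zhang also proved that the stable matching polytope has $O(|F|^2|W|^2)$ facets. Their bound on its extension complexity is of the same order.

### 1.3 New results

**Theorem 1 (representation).** There is a deterministic algorithm that does the following.

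1. With $O(m)$ calls, it finds $S_F$ and all rotations, and hence $A$.
2. With $O(\kappa)$ calls, it builds an acyclic digraph with at most $m$ nodes and $\kappa$ arcs. The nodes include the rotations, and reachability among the rotations is the rotation order.

The time spent outside the oracle is $O(\Delta\kappa)$. Consequently, for arbitrary real weights, a maximum-weight stable matching can be found with $O(\kappa)$ calls and one minimum cut computation.

**Theorem 2 (optimization).** Let the weights be integers of absolute value at most $U$, where $U\ge1$. A maximum-weight stable matching can be found deterministically with
$$O\big(m\,\log(2mU)\,\log(2\Delta)\big)$$
calls and a number of arithmetic operations polynomial in $m$ and $\log U$.

Finding any stable marriage requires $\Omega(n^2)$ Boolean queries to the preferences, even with randomization [7]. In a marriage market a call can be simulated by $O(\log n)$ such queries. So for polynomially bounded weights, Theorem 2 is within a factor $O(\log^3 n)$ of optimal on simple $n\times n$ markets.

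**Theorem 3 (lower bound).** Let $a,b\ge1$ and $1\le q\le b$. There is a family of simple markets with $4a$ firms and $4b$ workers, all quota-filling, with the following property. Any randomized algorithm that determines the set of stable matchings, in any encoding, with probability at least $2/3$ on each member makes at least $abq/3$ expected calls on some member. If $a=b$, all quotas are at most $q$.

Take $q=b$, exchanging the two sides if necessary. Theorems 1 and 3 then show that the oracle complexity of the affine representation in simple markets with $|F|,|W|\ge 4$ is
$$\Theta\big(|F||W|(|F|+|W|)\big).$$
For $n\times n$ markets with quotas at most $q\le n$, it is $\Theta(n^2q)$.

**Theorem 4 (polytope).** The stable matching polytope has an extended formulation with at most $2\kappa$ inequalities. For all $a,b\ge1$, there is a simple quota-filling market with $4a$ firms and $4b$ workers whose polytope has exactly $a^2b^2+2ab$ facets.

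Thus the facet bound of [4] is tight, but its extension complexity bound is not. Section 6 extends Theorem 2 to trading networks.

**Ideas used from earlier work.** The fixed-point description and its closure under union and intersection are due to Fleiner [5]; we reprove them. Rotations appear as cycles of a graph of out-degree at most one in [9, 10]. Reusing a path after eliminating a rotation is Gusfield's technique for stable marriage [8]. The seats in Lemma 11 resemble the splittings of Fleiner and Karzanov (see [11]).

Theorem 2 is inspired by two papers. Blikstad et al. [2] used cutting planes for query-efficient matching, and Dong et al. [3] used inner and outer approximations for decomposable convex optimization. The method of [3] requires separation of fractional points. We give a direct primal–dual argument in which each step tests just one set at one agent.

## 2. Fixed points and blocks

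### 2.1 A monotone map

Introduce two *events* for each contract: $e^+$ ("$e$ is offered") and $e^-$ ("$e$ is rejected"). Let $\Omega$ be the set of all $2m$ events. For $Z\subseteq\Omega$, put $Z^\pm=\{e:e^\pm\in Z\}$ and $S(Z)=Z^+\setminus Z^-$. Define $T:2^\Omega\to2^\Omega$ by
$$T(Z)^+=Z^-\cup C_F(E\setminus Z^-),\qquad T(Z)^-=Z^+\setminus C_W(Z^+).$$

For a firm $f$, let $\mathrm{In}_f=\{e^-:e\in E_f\}$ and $\mathrm{Out}_f=\{e^+:e\in E_f\}$. For a worker, exchange the signs. The sets $\mathrm{In}_v$ partition $\Omega$, and so do the sets $\mathrm{Out}_v$. Also $\mathrm{In}_v\cap\mathrm{Out}_v=\emptyset$ and $|\mathrm{In}_v|=d_v$.

The set $T_v(Z)=T(Z)\cap\mathrm{Out}_v$ depends only on $Z\cap\mathrm{In}_v$ and costs one call. It has two properties.

- **(T1)** $T_v(Z)$ is nondecreasing in $Z$.
- **(T2)** The integer $h_v(Z)=|T_v(Z)|-|Z\cap\mathrm{In}_v|$ is nonincreasing in $Z$.

Property (T1) follows from (S). Property (T2) follows from (M), because $h_f(Z)=|C_f(E_f\setminus Z^-)|$ and $h_w(Z)=-|C_w(Z^+\cap E_w)|$. Note that $\sum_vh_v(Z)=|T(Z)|-|Z|$.

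**Lemma 5.** Every fixed point $Z$ of $T$ satisfies $Z^-\subseteq Z^+$. The stable matchings are exactly the sets $S(Z)$ with $Z$ fixed.

*Proof.* By definition, $Z$ is fixed if and only if $Z^-\subseteq Z^+$ and
$$C_F(E\setminus Z^-)=S(Z)=C_W(Z^+).$$
Suppose this holds, and let $S=S(Z)$. By (C), $C_F(S)=C_W(S)=S$. Each $e\notin S$ lies in $E\setminus Z^-$ or in $Z^+$, so by (C) one side rejects it from $S+e$. Thus $S$ is stable.

Conversely, let $S$ be stable. Put $Z^-=\{e\notin S:e\in C_F(S+e)\}$ and $Z^+=S\cup Z^-$. By (S), $C_F(E\setminus Z^-)\subseteq S$. By stability and (S), $C_W(Z^+)\subseteq S$. By (C), both sets equal $S$. ∎

The rest of this section uses only (T1), (T2) and the stated properties of the two partitions.

**Lemma 6.** The fixed points are closed under union and intersection. The least and greatest fixed points, $Z_\bot$ and $Z_\top$, can be found with $O(m)$ calls. Whenever $Z_\bot\subseteq Z\subseteq Z_\top$,
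$$h_v(Z)=h_v(Z_\bot)\ \text{ for all }v,\qquad |T(Z)|=|Z|.\tag{1}$$

*Proof.* Let $Z,Z'$ be fixed. By (T1), $T(Z\cap Z')\subseteq Z\cap Z'$. By (T2), $|T(Z\cap Z')|-|Z\cap Z'|\ge|T(Z)|-|Z|=0$. So $Z\cap Z'$ is fixed. The argument for $Z\cup Z'$ is symmetric.

To find $Z_\bot$, start from $Z=\emptyset$ and repeatedly add one event of $T(Z)\setminus Z$. By (T1), $Z$ stays inside $T(Z)$ and inside every fixed point, so the process ends at $Z_\bot$. The first evaluation of $T$ costs at most $2m$ calls, and each update costs one. Symmetrically, deleting events from $\Omega$ gives $Z_\top$.

Finally, $h_v(Z_\bot)\ge h_v(Z)\ge h_v(Z_\top)$ for each $v$. The two outer terms both sum to zero over $v$, which gives (1). ∎

### 2.2 A maximal chain with $O(m)$ calls

Let $Z$ be fixed and let $z\in Z_\top\setminus Z$. By (T1) and (1),
$$T(Z+z)=Z+\sigma_Z(z)$$
for a unique event $\sigma_Z(z)\in Z_\top\setminus Z$. If $z\in\mathrm{In}_v$, then $\sigma_Z(z)\in\mathrm{Out}_v$, and one call finds it.

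**Lemma 7.** Let $K$ be the set of events on a cycle of $\sigma_Z$.

1. $Z\cup K$ is fixed, and no fixed point lies strictly between $Z$ and $Z\cup K$.
2. $|K\cap\mathrm{In}_v|=|K\cap\mathrm{Out}_v|$ for every $v$, and $|K|\ge2$.
3. If $z\in Z_\top\setminus(Z\cup K)$ and $\sigma_Z(z)\notin K$, then $\sigma_{Z\cup K}(z)=\sigma_Z(z)$.

*Proof.* By (T1), $T(Z\cup K)\supseteq Z\cup K$, and (1) gives equality. Let $Z'$ be fixed with $Z\subsetneq Z'\subseteq Z\cup K$. By (T1), $Z'\setminus Z$ is closed under $\sigma_Z$, so it equals $K$. This proves part 1.

The map $\sigma_Z$ permutes $K$ and sends $K\cap\mathrm{In}_v$ into $K\cap\mathrm{Out}_v$. Both families of sets partition $K$, so the sizes agree. Since $\mathrm{In}_v\cap\mathrm{Out}_v=\emptyset$, there are no loops. This proves part 2.

For part 3, (T1) gives $\sigma_Z(z)\in T((Z\cup K)+z)$, and this event is not in $Z\cup K$. ∎

Start with $Z=Z_\bot$. Maintain a path $z_1,\dots,z_l$ of distinct events of $Z_\top\setminus Z$ with $\sigma_Z(z_i)=z_{i+1}$. Repeat the following until $Z=Z_\top$.

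- If the path is empty, start it at any event of $Z_\top\setminus Z$.
- Compute $\sigma_Z(z_l)$. If it is not on the path, append it.
- If it equals $z_j$, output the *block* $K=\{z_j,\dots,z_l\}$, add $K$ to $Z$, and keep the path $z_1,\dots,z_{j-1}$.

By Lemma 7, $Z$ stays fixed and the retained path stays valid. Each event enters the path at most once, and each call appends an event or outputs a block. So the procedure uses $O(m)$ calls.

Let $K_1,\dots,K_N$ be the blocks in order of output. They partition $Z_\top\setminus Z_\bot$, and $N\le m$. For $I\subseteq[N]$, put
$$Z_I=Z_\bot\cup\bigcup_{i\in I}K_i.$$

Every fixed point $Z$ has this form. Indeed, $(Z\cap Z_{[i]})\cup Z_{[i-1]}$ is a fixed point between $Z_{[i-1]}$ and $Z_{[i]}$. By Lemma 7, $Z$ therefore contains all of $K_i$ or none of it.

### 2.3 One partial order for each agent

Let $N_v=\{i:K_i\cap\mathrm{In}_v\ne\emptyset\}$, so that $|N_v|\le d_v$. By Lemma 7(2), the sets $T_v(Z_I)$ and $Z_I\cap\mathrm{Out}_v$ depend only on $I\cap N_v$. Call $J\subseteq N_v$ *$v$-closed* if
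$$T_v(Z_J)=Z_J\cap\mathrm{Out}_v.\tag{2}$$
One call tests this. Clearly $Z_I$ is fixed if and only if $I\cap N_v$ is $v$-closed for every $v$.

**Lemma 8.** The two sides of (2) always have the same size, so either inclusion implies (2). The $v$-closed sets are the down-sets of a partial order $\le_v$ on $N_v$, and $j\le_v i$ implies $j\le i$.

*Proof.* The two sides agree for $J=\emptyset$. By (1), adding $i$ to $J$ increases the size of the left side by $|K_i\cap\mathrm{In}_v|$. The right side grows by $|K_i\cap\mathrm{Out}_v|$, which is the same number.

If $J$ and $J'$ are $v$-closed, (T1) gives one inclusion in (2) for $J\cap J'$ and the other for $J\cup J'$. So both sets are $v$-closed. Each prefix $N_v\cap[i]$, for $0\le i\le N$, is also $v$-closed.

Define $j\le_v i$ to mean that every $v$-closed set containing $i$ contains $j$. The prefixes show that this implies $j\le i$, so $\le_v$ is a partial order. Every $v$-closed set is a down-set. Conversely, each principal down-set is an intersection of $v$-closed sets, and each down-set is a union of principal ones. ∎

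Let $\trianglelefteq$ be the partial order on $[N]$ generated by all the orders $\le_v$. We have shown:
$$\text{the fixed points are exactly the sets } Z_I \text{ with } I \text{ a down-set of } ([N],\trianglelefteq).\tag{3}$$
Put $A_i=\chi^{K_i^+}-\chi^{K_i^-}$. Fixed points satisfy $Z^-\subseteq Z^+$, so every such down-set $I$ has
$$\chi^{S(Z_I)}=\chi^{S(Z_\bot)}+\sum_{i\in I}A_i.\tag{4}$$

## 3. The rotation poset

Call a block, and its index, *idle* if the block is $\{e^+,e^-\}$ for some $e$. Then $A_i=0$. Let $\Pi\subseteq[N]$ be the set of non-idle indices.

**Lemma 9.** If $i\in\Pi$, then $K_i^+\cap K_i^-=\emptyset$. The vectors $A_i$ with $i\in\Pi$ are linearly independent.

*Proof.* Suppose $e^+$ and $e^-$ lie on one cycle of $\sigma_Z$. Since $e^+\in T(Z+e^-)\setminus Z$, we have $\sigma_Z(e^-)=e^+$. Let $z$ precede $e^-$ on the cycle. Then $e\in T(Z+z)^-\subseteq(Z+z)^+$, so $z=e^+$. The block is therefore idle.

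Now take a nontrivial linear combination of the $A_i$ with $i\in\Pi$. Let $i$ be the largest index with a nonzero coefficient. Signs alternate along a cycle, so there is some $e\in K_i^+$, and $A_i(e)=1$. For $j<i$, the fixed point $Z_{[j]}$ does not contain $e^+$, and hence does not contain $e^-$. Thus $A_j(e)=0$, and the combination is nonzero at $e$. ∎

**Lemma 10.** We have $S(Z_\bot)=S_F$. The rotations are the pairs $(K_i^+,K_i^-)$ with $i\in\Pi$, and $(\Pi,\trianglelefteq)$ is the rotation poset.

*Proof.* The down-sets of $\Pi$ are exactly the sets $I\cap\Pi$ with $I$ a down-set of $[N]$. By (3), (4) and Lemmas 5 and 9, the formula
$$\chi^{S_D}=\chi^{S(Z_\bot)}+\sum_{i\in D}A_i$$
defines a bijection from the down-sets $D$ of $\Pi$ to the stable matchings.

For fixed points $Z$ and $Y$, path independence gives
$$S(Z\cap Y)=C_F\big((E\setminus Z^-)\cup(E\setminus Y^-)\big)=C_F\big(S(Z)\cup S(Y)\big).$$
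Thus $C_F(S_D\cup S_{D'})=S_{D\cap D'}$. It follows that $S_D\succeq S_{D'}$ if and only if $D\subseteq D'$. So $S_\emptyset$ is firm-optimal, and covers in the lattice correspond to adding one index $i$ to $D$. Adding $i$ inserts $K_i^+$ and removes $K_i^-$. ∎

This proves Theorem 1(1). The next lemma lets us learn each order $\le_v$ cheaply.

**Lemma 11.** Idle indices are minimal in $\le_f$ for a firm $f$, and maximal in $\le_w$ for a worker $w$. For every agent $v$, the set $\Pi\cap N_v$ is covered by at most $q_v$ chains of $\le_v$, and these can be found without further calls.

*Proof.* Let $K_i=\{e^+,e^-\}$, where $e$ joins $f$ and $w$. The set $T_f(Z_{\{i\}})$ contains $Z_\bot\cap\mathrm{Out}_f$ and $e^+$. By Lemma 8, $\{i\}$ is $f$-closed. For $J=N_w\setminus\{i\}$ we have $e^+\notin Z_J$, so
$$T_w(Z_J)\subseteq(Z_\top\cap\mathrm{Out}_w)\setminus\{e^-\}=Z_J\cap\mathrm{Out}_w.$$
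Hence $J$ is $w$-closed. This proves the first statement.

For either type of agent, (2) and the definition of $T$ give $Z_J^-\cap E_v\subseteq Z_J^+$ whenever $J$ is $v$-closed. Therefore
$$K_j^+\cap K_i^-\cap E_v\neq\emptyset\quad\Longrightarrow\quad j\le_v i.\tag{5}$$

Place the $q_v$ contracts of $v$ in $S_F$ on $q_v$ seats, and apply the rotations in increasing order of index. By Lemma 7(2), each $i\in\Pi\cap N_v$ removes at least one contract of $v$ and adds equally many. Put the new contracts on the vacated seats in any way. By (5), the successive rotations that change a given seat form a chain of $\le_v$. These chains cover $\Pi\cap N_v$. ∎

**Proof of Theorem 1(2).** We build a digraph $H$ on $[N]$.

*Firms.* Let $i_1<_f\dots<_f i_r$ be one of the chains of a firm $f$. Put $D_0=\emptyset$ and $D_t=\{j:j\le_f i_t\}$. We compute these sets in order.

Given $D_{t-1}$, start from $J=D_{t-1}+i_t\subseteq D_t$ and evaluate $T_f(Z_J)$. If $J$ is $f$-closed, then $J=D_t$. Otherwise, by Lemma 8, the answer contains an event outside $Z_J$. Since $T_f(Z_J)\subseteq T_f(Z_{D_t})\subseteq Z_{D_t}$, this event lies in a block $K_j$ with $j\in D_t\setminus J$. Add $j$ to $J$ and repeat. This finds $D_t$ with $|D_t\setminus D_{t-1}|$ calls.

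Add to $H$ the arcs $j\to i_t$ for $j\in D_t\setminus(D_{t-1}+i_t)$, and the arc $i_{t-1}\to i_t$ if $t>1$. Every element of $D_t$ then reaches $i_t$. The whole chain costs at most $d_f$ calls and $d_f$ arcs. Idle indices are minimal, so the arcs from all the chains of $f$ generate exactly $\le_f$.

*Workers.* List a chain in decreasing order, $i_1>_w\dots>_w i_r$. Put $Y_0=\emptyset$ and $Y_t=\{j:j\ge_w i_t\}$.

Start from $Y=Y_{t-1}+i_t$ and test $J=N_w\setminus Y$. If $J$ is $w$-closed, then $Y=Y_t$. Otherwise some event of $Z_J\cap\mathrm{Out}_w$ is missing from $T_w(Z_J)$. By (T1), $T_w(Z_J)$ contains $Z_{N_w\setminus Y_t}\cap\mathrm{Out}_w$, so the missing event lies in a block $K_j$ with $j\in Y_t\setminus Y$. Add $j$ to $Y$ and repeat.

Add the arcs $i_t\to j$ for $j\in Y_t\setminus(Y_{t-1}+i_t)$, and the arc $i_t\to i_{t-1}$ if $t>1$. Each chain again costs at most $d_w$ calls and $d_w$ arcs. Idle indices are maximal, so these arcs generate exactly $\le_w$.

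*Total.* We use at most $\sum_vd_vq_v$ calls and arcs, and reachability in $H$ is $\trianglelefteq$. Lemma 10 identifies its restriction to $\Pi$ with the rotation order. Here and in Section 2, preparing a call to $v$ and processing its answer take $O(d_v)$ time. Finally, by (4), a maximum-weight stable matching corresponds to a maximum-weight down-set, which one minimum cut finds [12]. ∎

**Proof of the first part of Theorem 4.** Consider the system
$$0\le y\le1,\qquad y_i\le y_j\ \text{ for each arc } j\to i \text{ of } H.$$
It is totally unimodular, and its integer solutions are the down-sets of $([N],\trianglelefteq)$. By (4), the map $y\mapsto\chi^{S_F}+\sum_iy_iA_i$ sends this polytope onto the stable matching polytope. There are at most $2m+\sum_vd_vq_v\le2\kappa$ inequalities. ∎

## 4. Optimization with a nearly linear number of calls

We now prove Theorem 2. Compute the blocks with $O(m)$ calls, but do not compute $H$. If $N=0$, the stable matching is unique, so assume $N\ge1$.

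Let $\omega$ be the weight vector and put $c_i=\omega\cdot A_i$. Then $c$ is integral and $\|c\|_1\le2mU$. Write $x(J)=\sum_{i\in J}x_i$. By (3) and (4), we must maximize $c(I)$ over the *feasible* sets, meaning those $I\subseteq[N]$ for which $I\cap N_v$ is $v$-closed for all $v$.

### 4.1 Two tools

**Lemma 12.** If $J\subseteq N_v$ is not $v$-closed, then $O(\log(2d_v))$ calls find $i\in J$ and $j\in N_v\setminus J$ with $j<_v i$.

*Proof.* Renumber $N_v$ increasingly as $[k]$. Every prefix is then $v$-closed.

The set $J\cap[0]$ is closed and $J\cap[k]$ is not. Binary search finds an $i$ such that $J\cap[i-1]$ is closed and $J'=J\cap[i]$ is not. In particular $i\in J$.

The set $J'\cup[0]$ is not closed, while $J'\cup[i]=[i]$ is. A second binary search finds $j\le i$ such that $J'\cup[j-1]$ is not closed and $J'\cup[j]$ is. Then $j\notin J'$, so $j\notin J$.

The principal down-set $D$ of $i$ lies in $J'\cup[j]$. If $j\notin D$, then
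$$J'\cup[j-1]=(J\cap[i-1])\cup[j-1]\cup D$$
is a union of closed sets, a contradiction. Hence $j<_v i$. ∎

**Vaidya's theorem [14].** Let $0<r<R$, and let a convex set $G\subseteq[-R,R]^\ell$ be given by a separation oracle. A deterministic algorithm either finds a point of $G$ or correctly reports that $G$ contains no Euclidean ball of radius $r$. It uses $O(\ell\log(\ell R/r))$ separation queries and a number of arithmetic operations polynomial in $\ell$ and $\log(R/r)$.

### 4.2 The algorithm

We run Vaidya's method on primal and dual variables together. The variables are $y\in\mathbb R^N$ and, for each agent, $\theta_v\in\mathbb R^{N_v}$ and $t_v\in\mathbb R$. The dimension $\ell$ satisfies $N+1\le\ell\le5m$. Put
$$B=\|c\|_1+\ell,\qquad R=2B^2,\qquad r=\frac1{4B^3}.$$

We keep a growing list of inequalities. Initially it consists of the bounds defining $[-R,R]^\ell$ and
$$0\le y\le1,\qquad\sum_{v:\,i\in N_v}\theta_{v,i}\ge c_i\quad(i\in[N]),\qquad\sum_vt_v\le c\cdot y-\tfrac12.\tag{6}$$
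Each later inequality has one of two forms:
$$y_i\le y_j,\quad\text{where } j<_v i \text{ for some } v;\tag{7}$$
$$\theta_v(J)\le t_v,\quad\text{where } J \text{ is } v\text{-closed}.\tag{8}$$

Given a query point $(y,\theta,t)$, return the first listed inequality that it violates. If there is none, produce a new one as follows. By (6),
$$\sum_v\sum_{i\in N_v}\theta_{v,i}\,y_i\ \ge\ c\cdot y\ >\ \sum_vt_v.$$
So some agent $v$ has $\sum_{i\in N_v}\theta_{v,i}y_i>t_v$. Put $J_\tau=\{i\in N_v:y_i>\tau\}$. Then
$$\sum_{i\in N_v}\theta_{v,i}y_i=\int_0^1\theta_v(J_\tau)\,d\tau .$$
Hence one of the at most $|N_v|+1$ level sets, say $J$, has $\theta_v(J)>t_v$. Finding $v$ and $J$ needs no calls. Now test $J$ with one call.

- If $J$ is $v$-closed, the query point violates (8) for $J$.
- Otherwise Lemma 12 gives $j<_v i$ with $i\in J$ and $j\notin J$. Since $J$ is a level set, $y_i>y_j$. The query point violates (7).

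Append the violated inequality to the list and return it.

At any moment, all answers given so far agree with a single separation oracle: the one that returns the first violated inequality of the current list. So the run so far is a legitimate run for the polytope defined by that list, and the method must stop within $O(\ell\log(\ell R/r))=O(m\log(2mU))$ queries. Each query costs $O(\log(2\Delta))$ calls. No query point is ever accepted. Therefore **the polytope $G$ defined by the final list contains no ball of radius $r$.**

Let $\mathcal J_v$ be the family of sets $J$ for which (8) was listed for agent $v$. Let $P_v$ consist of the ordered pairs $(j,i)$ of distinct elements of $N_v$ such that every member of $\mathcal J_v$ containing $i$ also contains $j$. With one minimum cut and no calls, find an integral optimal solution $\chi^I$ of the totally unimodular program
$$\alpha=\max\{c\cdot y:\ 0\le y\le1,\ \ y_i\le y_j\ \text{ for all } v \text{ and all } (j,i)\in P_v\}.\tag{9}$$
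Output $S(Z_I)$.

### 4.3 Correctness

The members of $\mathcal J_v$ are $v$-closed, so $P_v$ contains every pair $(j,i)$ with $j<_v i$. Hence $I$ is feasible and the output is stable.

Suppose it is not optimal. By integrality, some feasible $I^*$ has $c(I^*)\ge\alpha+1$. We will find a ball of radius $r$ in $G$.

The dual of (9) minimizes $\sum_iz_i$ subject to
$$z+\sum_v\sum_{(j,i)\in P_v}\varphi_{v,j,i}\big(\chi^{\{i\}}-\chi^{\{j\}}\big)\ge c,\qquad z,\varphi\ge0.$$
Take a basic optimal solution. It has at most $N$ nonzero entries, and by total unimodularity each is at most $\|c\|_1$.

Assign each $i\in[N]$ to one agent $v$ with $i\in N_v$. Let $z^v\in\mathbb R^{N_v}$ agree with $z$ on the indices assigned to $v$ and vanish elsewhere. Define
$$\theta_v^*=z^v+\sum_{(j,i)\in P_v}\varphi_{v,j,i}\big(\chi^{\{i\}}-\chi^{\{j\}}\big),\qquad t_v^*=z^v(N_v).$$
Then $\sum_{v:\,i\in N_v}\theta^*_{v,i}\ge c_i$ for all $i$, and $\sum_vt_v^*=\alpha$. By the definition of $P_v$, we have $\theta_v^*(J)\le t_v^*$ for every $J\in\mathcal J_v$. All entries of $\theta^*$ and $t^*$ have absolute value at most $N\|c\|_1$.

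Put $\delta=1/(4B)$ and consider the point
$$y_i=(1-\delta)\chi^{I^*}_i+\delta\Big(1-\frac i{N+1}\Big),\qquad\theta_{v,i}=\theta^*_{v,i}+\delta,\qquad t_v=t_v^*+\delta(|N_v|+1).$$
We check its slack in each listed inequality.

- The bounds $0\le y\le1$ have slack at least $\delta/(N+1)\ge\delta/B$.
- So do the inequalities (7), because $I^*$ is feasible and $j<_v i$ implies $j<i$.
- The middle inequalities of (6) and the inequalities (8) have slack at least $\delta$.
- The last inequality of (6) has slack at least $(\alpha+1-\delta\|c\|_1)-(\alpha+\delta\ell)-\frac12=\frac14$.
- Every coordinate has absolute value at most $N\|c\|_1+1\le B^2$, so the box bounds have slack at least $1$.

Each listed inequality has a coefficient vector of $1$-norm at most $B$. So $G$ contains the ball of radius $\delta/B^2=r$ around this point. This contradiction proves Theorem 2. ∎

## 5. Lower bounds

### 5.1 A family of markets

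Fix $a,b\ge1$, $1\le q\le b$ and $1\le p\le a$. The firms are $f_i,f_i',g_i,g_i'$ for $0\le i<a$. The workers are $w_j,w_j',u_j,u_j'$ for $0\le j<b$.

A *switch* on firms $x,x'$ and workers $y,y'$ consists of the *initial* contracts $xy,x'y'$ and the *final* contracts $xy',x'y$. An initial contract is *good* for its firm and *bad* for its worker. A final contract is bad for its firm and good for its worker. So each of the four agents has a *pair* of contracts in the switch, one good and one bad.

The market has the following contracts:

- a switch $\rho_{i,k}$ on $f_i,f_i',u_l,u_l'$, where $l=(i+k)\bmod b$, for each $i$ and each $0\le k<q$;
- a switch $\lambda_{j,k}$ on $g_l,g_l',w_j,w_j'$, where $l=(j+k)\bmod a$, for each $j$ and each $0\le k<p$;
- a *link* $e_{ij}=f_iw_j$ for each $i$ and $j$.

The market is simple. Let $q_v$ be the number of switches containing $v$.

Agent $v$ has a fixed order on $E_v$: good contracts first, then links, then bad contracts. Call a subset of $E_v$ independent if it has at most $q_v$ elements and at most one element from each pair. This defines a laminar matroid. Let $\Gamma_v(X)$ be the greedy basis of $X$ in the fixed order. Obtain $C_v(X)$ by adding the earliest remaining elements of $X$ to $\Gamma_v(X)$ until the size is $\min(q_v,|X|)$.

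This construction gives a valid quota-filling choice function for any matroid of rank at most $q_v$. Indeed, $\Gamma_v$ rejects $e$ exactly when earlier elements of $X$ span $e$, so $\Gamma_v$ satisfies (S). The size $|\Gamma_v(X)|$ is the rank of $X$, which is nondecreasing. Now $C_v$ rejects $e$ exactly when $\Gamma_v$ rejects both $e$ and at least $q_v-|\Gamma_v(X)|$ earlier elements of $X$. These conditions persist as $X$ grows. Thus $C_v$ satisfies (S). It satisfies (M) by construction, and hence (C).

A *configuration* is a set with no links that takes from each switch either both initial contracts or both final contracts. We call the switch initial or final accordingly.

In a configuration $S$, each $S_v$ is a basis. So $C_v(S_v)=S_v$, and $C_v$ agrees with $\Gamma_v$ on each set $S_v+e$. An unused switch contract is rejected by the endpoint for which it is bad. An endpoint of a link accepts the link exactly when it holds a bad contract. Therefore only links can block $S$, and
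$$e_{ij}\text{ blocks }S\iff\text{some }\rho_{i,k}\text{ is final and some }\lambda_{j,k'}\text{ is initial}.\tag{10}$$

### 5.2 Proof of Theorem 3

Take $p=1$ and call this market $\mathcal M$. For each of the $abq$ triples $(i,j,k)$, define a market $\mathcal M_{ijk}$ by changing only the matroid of $f_i$.

Let $L$ consist of the link $e_{ij}$ and the $q-1$ pairs of $f_i$ outside $\rho_{i,k}$. Add the constraint that an independent set has at most $q-1$ elements of $L$. The constraints are still laminar. So the construction above again gives a valid quota-filling choice function.

*The stable matchings differ.* Consider the configuration in which $\rho_{i,k}$ is the only final $\rho$-switch and $\lambda_{j,0}$ is the only initial $\lambda$-switch. By (10), $e_{ij}$ blocks it in $\mathcal M$.

In $\mathcal M_{ijk}$, the contracts of $f_i$ still form a basis, and $f_i$ now rejects $e_{ij}$. Every other link is rejected by an endpoint that holds only good contracts. Unused switch contracts are rejected as before. So the configuration is stable in $\mathcal M_{ijk}$.

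*One call distinguishes $\mathcal M$ from at most one $\mathcal M_{ijk}$.* Such a call must go to $f_i$, say on a set $X$. If the original greedy basis $\Gamma_{f_i}(X)$ satisfies the new constraint, the two greedy runs coincide and the answers agree. Otherwise $\Gamma_{f_i}(X)$ consists of $e_{ij}$ and one contract from each pair outside $\rho_{i,k}$. This set determines $j$ and $k$.

Now run an algorithm on $\mathcal M$ and on $\mathcal M_{ijk}$ with the same random bits. With probability at least $1/3$ both runs are correct, and then their outputs differ. This requires the run on $\mathcal M$ to make a call that distinguishes the two markets. Summing over all triples, the expected number of calls on $\mathcal M$ is at least $abq/3$.

If $a=b$, every agent lies in either $1$ or $q$ switches, so all quotas are at most $q$. ∎

### 5.3 Proof of the second part of Theorem 4

Take $q=b$ and $p=a$, so that there are $ab$ switches of each kind. We first show that every stable matching $S$ is a configuration.

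By (10), the all-initial configuration is stable. Hence $|S_v|=q_v$ for every $v$. The workers $u_j,u_j'$ therefore hold $2ab$ contracts in total, all in $\rho$-switches. These contracts exhaust the quotas of the firms $f_i,f_i'$. So $S$ contains no links.

On a set without links, the greedy rule takes the first available contract of every pair. Suppose some agent holds neither contract of one of its pairs. The bad contract of that pair is good for its other endpoint, so both endpoints accept it and it blocks $S$. Thus every agent holds at least one contract from each of its pairs, and by counting it holds exactly one. So $S$ is a configuration.

Encode a configuration by the $0/1$ vector $y$ that indicates its final switches. The map from $y$ to $\chi^S$ is affine and injective. By (10), the configuration is stable exactly when $y_\rho\le y_\lambda$ for every $\rho$-switch and every $\lambda$-switch.

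So the stable matching polytope is affinely isomorphic to the order polytope of the complete bipartite poset with $ab$ elements on each level. An order polytope has one facet for each cover relation, one for each minimal element and one for each maximal element [13]. This gives $a^2b^2+2ab$ facets. ∎

## 6. Trading networks

In a trading network [6], every contract has a seller and a different buyer, and an agent may play both roles. Partition $E_v$ into purchases $E_v^b$ and sales $E_v^s$.

We assume (C). In addition, whenever $X\subseteq Y\subseteq E_v$ and $Y\setminus X\subseteq E_v^b$, we assume:

- every purchase rejected from $X$ is rejected from $Y$;
- every sale chosen from $X$ is chosen from $Y$;
- $|C_v(X)\cap E_v^b|-|C_v(X)\cap E_v^s|\le|C_v(Y)\cap E_v^b|-|C_v(Y)\cap E_v^s|$.

We assume the same with purchases and sales exchanged. These conditions are known as full substitutability and the laws of aggregate demand and supply.

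A *blocking trail* for $S$ is a sequence of distinct contracts $e_1,\dots,e_k\notin S$ with the following properties.

1. The seller $v$ of $e_1$ chooses $e_1$ from $S_v+e_1$.
2. For $i<k$, the buyer $v$ of $e_i$ is the seller of $e_{i+1}$, and chooses both contracts from $S_v+e_i+e_{i+1}$.
3. The buyer $v$ of $e_k$ chooses $e_k$ from $S_v+e_k$.

The set $S$ is *trail-stable* if $C_v(S_v)=S_v$ for all $v$ and $S$ has no blocking trail.

**Theorem 13.** A maximum-weight trail-stable set can be found within the bounds of Theorem 2.

*Proof.* Let $\mathrm{In}_v=\{e^+:e\in E_v^b\}\cup\{e^-:e\in E_v^s\}$, and obtain $\mathrm{Out}_v$ by exchanging the signs. For $Z\subseteq\Omega$, put
$$M_v=(E_v^b\cap Z^+)\cup(E_v^s\setminus Z^-),\qquad R_v=M_v\setminus C_v(M_v),$$
$$T_v(Z)=\{e^-:e\in E_v^b\cap R_v\}\cup\{e^+:e\in E_v^s\setminus R_v\},\qquad T(Z)=\bigcup_vT_v(Z).$$
Adding an event of $\mathrm{In}_v$ to $Z$ either adds a purchase to $M_v$ or removes a sale. So the first two assumptions give (T1). The third gives (T2), because
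$$h_v(Z)=|C_v(M_v)\cap E_v^s|-|C_v(M_v)\cap E_v^b|.$$

Sections 2 and 4 therefore apply unchanged once we have the analogue of Lemma 5. That correspondence is due to [6], and we include a proof. By definition, $Z$ is fixed exactly when $Z^-\subseteq Z^+$ and $C_v(M_v)=S(Z)_v$ for all $v$.

Let $Z$ be fixed and let $S=S(Z)$. By (C), each $v$ chooses $S_v$ from every set between $S_v$ and $M_v$. Each contract outside $S$ lies in the set $M_v$ of its seller or of its buyer. In a blocking trail, property 1 puts $e_1$ in its buyer's set. Property 2 then does the same for $e_2,\dots,e_k$ in turn, which contradicts property 3. So $S$ is trail-stable.

Conversely, let $S$ be trail-stable. Let $Z^-$ consist of the last contracts of all sequences of distinct contracts outside $S$ that have properties 1 and 2. Every contract of such a sequence then lies in $Z^-$. Put $Z^+=S\cup Z^-$. Fix $v$, and write $M_v=S_v\cup P\cup Q$ with $P=E_v^b\cap Z^-$ and $Q=E_v^s\setminus Z^+$.

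Each $e\in P$ is rejected from $S_v+e$, by trail-stability. Each $e'\in Q$ is rejected from $S_v+e'$, since $e'\notin Z^-$. For the same reason, $e$ and $e'$ are not both chosen from $S_v+e+e'$. By (C), the choice from each of these three sets is $S_v$.

Rejected sales stay rejected when sales are added. With (C), this gives $C_v(S_v\cup Q)=S_v$ and $C_v((S_v+e)\cup Q)=S_v$ for every $e\in P$. Rejected purchases stay rejected when purchases are added, so all of $P$ is rejected from $M_v$. By (C), $C_v(M_v)=C_v(S_v\cup Q)=S_v$. Thus $Z$ is fixed and $S(Z)=S$. ∎
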